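\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand\Zl{\mathbb{Z}_\ell}
\newcommand\Ql{\mathbb{Q}_\ell}
\newcommand\Qlb{\overline{\mathbb{Q}}_\ell}
\newcommand\Flb{\overline{\mathbb{F}}_\ell}
\newcommand\OL{\mathscr{O}_L}
\newcommand\OC{\mathscr{O}_{\mathbb{C}_\ell}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\piet{\pi_1^{\text{\rm\'et}}}
\newcommand\sss{^{\mathrm{ss}}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gr{gr}
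\DeclareMathOperator\rk{rank}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\begin{document}

\title[Decompositions and the optimal level]{Arithmetic representations of fundamental groups: decompositions and the optimal level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a normal variety $X$ over a finitely generated field of characteristic zero. Litt proved that an arithmetic $\ell$-adic representation of $\piet(X_{\bar k})$ which is trivial mod $\ell^N$ is unipotent, with $N$ independent of the rank. We weaken the hypothesis and determine the best constant asymptotically. First, for each $d$ and each coefficient field there is an $N$ such that, whenever an arithmetic representation of any rank splits mod $\ell^N$ into arbitrary pieces of rank at most $d$, its semisimplification splits in the same way. Second, allowing ramified coefficients and fractional exponents, Litt's theorem holds with $N=1/(\ell-C)$ for all $\ell>C=C(X)$. It fails for $N=1/(\ell-1)$ as soon as $b_1(X)>0$.
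\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}
This paper asks what the reduction mod $\ell^N$ of an arithmetic local system says about the local system itself, when $N$ is not allowed to grow with the rank. Throughout, $L$ is a finite extension of $\Ql$, and $\rho\sss$ is the semisimplification of $\rho\otimes L$.

\begin{defn}
Let $X$ be a geometrically connected variety over a field $k$. A continuous representation
$$\rho:\piet(X_{\bar k})\to GL_n(\OL)$$
is \emph{arithmetic} if $\rho\otimes L$ is a subquotient of the restriction of a continuous finite-dimensional $L$-representation of $\piet(X_{k'})$, for some finite extension $k'/k$. For real $r>0$, it is \emph{trivial mod $\ell^r$} if the entries of every $\rho(g)-1$ have valuation at least $r$, where $v(\ell)=1$.
\end{defn}

For $X$ normal and $k$ finitely generated of characteristic zero, Litt \cite[Theorem 1.2]{litt1} found an $N=N(X,\ell)$ such that every arithmetic $\Zl$-representation which is trivial mod $\ell^N$ is unipotent. Our first theorem replaces the trivial representation by any direct sum of representations of bounded rank.

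\begin{theorem}\label{main}
Let $X$ be a normal, geometrically connected variety over a finitely generated field $k$ of characteristic zero, and let $d,M$ be positive integers. There exists $N=N(X,L,d,M)\geq M$ with the following property. Suppose that $\rho:\piet(X_{\bar k})\to GL_n(\OL)$ is arithmetic, with $n$ arbitrary, and that
$$\rho \bmod \ell^N\simeq \bar\rho_1\oplus\cdots\oplus\bar\rho_m,\qquad \rk\bar\rho_j\leq d.$$
Then
$$\rho\sss\simeq\rho_1\oplus\cdots\oplus\rho_m,\qquad \dim\rho_j=\rk\bar\rho_j,\qquad \tr\rho_j\equiv\tr\bar\rho_j \bmod \ell^M.$$
The $\rho_j$ belong to a finite set depending only on $X,L,d$, and those of dimension one have finite order.
\end{theorem}

Nothing is assumed about the $\bar\rho_j$ except the bound on their ranks. Litt's theorem is the case in which $d=1$, $M=2$, and every $\bar\rho_j$ is trivial, since a root of unity congruent to $1$ mod $\ell^2$ equals $1$. The case $m=1$ recovers the finiteness of the set of semisimple arithmetic representations into $GL_d(L)$, proved in \cite{litt2}.

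As in \cite{litt1}, call $\rho$ \emph{geometric} if it is a subquotient of the monodromy representation of $R^if_*\Zl$, for some smooth proper morphism $f$ with target $X$.

\begin{corollary}\label{geometric}
Let $X$ be a normal, geometrically connected variety over any field of characteristic zero. There exists $N=N(X,\ell,d)$ such that, if a geometric $\Zl$-representation $\rho$ splits mod $\ell^N$ into summands of rank at most $d$, then $\rho\otimes\Ql$ splits into summands of the same ranks. In particular, an Abelian scheme over $X$ of any dimension is isotrivial if its $\ell^{N(X,\ell,1)}$-torsion is a direct sum of cyclic subgroup schemes.
\end{corollary}

Our second theorem concerns the size of the constant in Litt's theorem.

\begin{theorem}\label{optimal}
Let $X/k$ be as in Theorem \ref{main}. There exists $C=C(X)$ such that the following hold for every prime $\ell>C$, every $L/\Ql$, and every arithmetic $\rho:\piet(X_{\bar k})\to GL_n(\OL)$.
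\begin{enumerate}
\item If $\rho$ is trivial mod $\ell^{1/(\ell-C)}$, then $\rho$ is unipotent.
\item If $X$ is proper, $n^2<\ell$, and $\rho$ is trivial mod $\ell^r$ for some $r>1/(\ell-1)$, then $\rho$ is unipotent.
\end{enumerate}
\end{theorem}

Let $r(X,\ell)$ be the infimum of the exponents $r$ for which triviality mod $\ell^r$ forces an arithmetic representation to be unipotent, for all $n$ and $L$. A character of order $\ell$ is arithmetic and trivial mod $\ell^{1/(\ell-1)}$. So if $b_1(X)>0$ and $\ell>C$, then
$$\frac1{\ell-1}\leq r(X,\ell)\leq\frac1{\ell-C},$$
and the exponent in (2) is exactly optimal. We have not been able to decide whether $r(X,\ell)=1/(\ell-1)$ for large $\ell$. Section \ref{sharp} contains examples limiting possible extensions of both theorems.

\subsection{Ideas of the proofs}
One reduces to an affine curve over a number field $K$. Let $R$ be the completed group ring of a suitable quotient of its geometric fundamental group.

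\emph{Step 1 (Section \ref{prelim}).} Let $J\subset R$ be the kernel of a semisimple representation with Galois-invariant trace. We construct a Galois element which acts on the graded pieces of a weight filtration of $J$ by scalars, up to torsion of bounded exponent. It follows that an invariant trace which decays quickly on the powers of $J$ vanishes on $J$. The required rate of decay does not involve the rank.

\emph{Step 2 (Section \ref{flows}).} We show that the summands $\bar\rho_j$ have nearly invariant traces. The difficulty is that $G_K$ could permute a long list of summands without fixing any of them. To exclude this, we interpolate the powers $\sigma^z$ of a Galois element to times $z\in\OC$. For $t\in R$, the spectrum of $\rho(\sigma^zt)$ is a fixed finite set. The eigenvalues of a moving summand cannot remain close to a finite set, because the residue field of $\mathbb{C}_\ell$ is infinite. Steps 1 and 2 and a compactness argument give Theorem \ref{main}.

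\emph{Step 3 (Section \ref{homotheties}).} For large $\ell$, we use tame inertia at $\ell$ to find a Galois element which acts on the Tate module by $1+\ell$, and acts trivially on the mod $\ell$ group ring up to degree about $\ell$. Running the trace argument with this element gives Theorem \ref{optimal}.

\subsection{Comparison to existing results}
Cadoret and Moonen \cite{cm} showed that $N=1$ suffices in Litt's theorem for large $\ell$. Litt \cite[\S1.1]{litt2} showed that $r(X,\ell)\to0$. Kadets and Litt \cite{kl} proved the existence of $N(X,\ell)$ for curves in any characteristic other than $\ell$; our results are confined to characteristic zero.

The closest predecessor of Theorem \ref{main} is the weak Frey--Mazur theorem of \cite{litt2}. It isolates one given residually irreducible geometric representation among arithmetic representations of the same rank. In Theorem \ref{main} the rank is unbounded, and the summands are neither prescribed nor assumed to be reductions of arithmetic representations. The price is that our $N$ is not effective. The analytic bounds on level structures of Nadel \cite{nadel} and Hwang--To \cite{ht} are uniform in the base curve, given its genus, but depend on the dimension of the Abelian scheme.

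As for Theorem \ref{optimal}, let $c$ be the constant in Serre's theorem on homotheties, recalled in Section \ref{homotheties}. The estimates of \cite{litt1}, which underlie \cite{cm,litt2}, give for large $\ell$ the exponent $2c\ell/(\ell-1)^2$, or half of this when $H^1$ is pure. We obtain
$$r(X,\ell)\leq\frac1{\ell-3}+\frac{2c}{(\ell-1)^2}.$$
The leading term is now optimal and independent of $X$.

Several ideas are borrowed. The use of Galois homotheties, and the estimate for the resulting denominators, come from \cite{litt1}, where the homothety lemma is credited in part to Sawin. Analytic interpolation of iterates (see \cite{poonen}) is used in \cite{litt2} to bound fields of moduli. Weights on pro-algebraic fundamental groups were studied by Pridham \cite{pridham}. Lemma \ref{no-trivial} uses Serre's tame inertia tori (see \cite{wint}) and a determinant argument modelled on Faltings \cite{faltings}.

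\section{Preliminaries on fundamental groups and their group rings}\label{prelim}

\subsection{Basic definitions}
For a matrix, or a set of matrices, $v$ denotes the infimum of the valuations of the entries.

\begin{lemma}\label{reduction}
Let $X/k$ be as in Theorem \ref{main}, with $\dim X>0$. There are a smooth, affine, geometrically connected curve $Y$ of positive genus over a number field $K$, a point $y\in Y(K)$, and a surjection
$$\pi:=\piet(Y_{\bar K},\bar y)\twoheadrightarrow\piet(X_{\bar k}),$$
all independent of $\ell$, such that the trace of every arithmetic representation pulls back to a function on $\pi$ with finite $G_K$-orbit. If $X$ is proper, we may take $Y$ to have exactly one puncture.
\end{lemma}
\begin{proof}
After a finite extension of $k$, there is a map to $X$ from a smooth affine curve $Y_0$ which is surjective on geometric fundamental groups \cite[\S4.1]{litt1}. Passing to a ramified double cover preserves surjectivity, so we may assume the genus is positive. If $X$ is proper, extend the map to the completion of $Y_0$ and delete a single point. Enlarging $k$, choose a rational base point.

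Let $\rho$ be a subquotient of the restriction of a representation $\tilde\rho$ of $\piet(X_{k'})$. Then $G_{k'}$ permutes the finitely many geometric constituents of $\tilde\rho$, so $\tr\rho$ has finite $G_k$-orbit.

Spread out the pointed curve over a normal $\mathbb{Q}$-variety $T$ with function field $k$, so that it is the complement of an \'etale divisor in a smooth proper curve. The geometric fundamental groups of the fibers are then identified, compatibly with an action of $\piet(T)$ \cite[XIII, \S4]{sga1}. Since $G_k\to\piet(T)$ is surjective, the orbit of $\tr\rho$ under $\piet(T)$ is finite. Take $Y$ to be a closed fiber.
\end{proof}

We keep $Y,K,\pi$ for the rest of the paper, and enlarge $K$ when convenient. The group $\pi$ is free profinite of finite rank. A continuous representation of $\pi$ is \emph{periodic} if its trace has finite $G_K$-orbit, and \emph{invariant} if its trace is fixed by $G_K$.

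Let $\Pi$ be a virtually pro-$\ell$ quotient of $\pi$ by a $G_K$-stable subgroup, and put $R=\Zl[[\Pi]]$. A representation $\eta:\Pi\to GL_n(\OL)$ extends to a continuous map $R\to M_n(\OL)$. Let $J_\eta\subset R$ be the kernel of $\eta\sss$. If $\tr\eta$ vanishes on a two-sided ideal, the $L$-span of the image of that ideal consists of nilpotent matrices. Therefore
\begin{equation}\label{radical}
J_\eta\text{ is the largest two-sided ideal of $R$ on which $\tr\eta$ vanishes.}
\end{equation}
The ring $R/J_\eta$ is finite and free over $\Zl$, the algebra $(R/J_\eta)\otimes\Ql$ is semisimple, and $\eta(J_\eta^n)=0$. If $\eta$ is invariant, then $J_\eta$ is $G_K$-stable by \eqref{radical}.

\subsection{The weight filtration of an invariant ideal}

\begin{theorem}\label{weights}
Let $\eta$ be an invariant representation of $\Pi$, and let $J=J_\eta$. There exist $\sigma\in G_K$, an element $\alpha\in1+\ell^2\Zl$ with $\alpha\neq1$, integers $h\geq1$ and $b\geq0$, and ideals $J=W^{-1}\supset W^{-2}\supset\cdots$, such that for all $m\geq1$
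$$W^{-hm}\subset J^m\qquad\text{and}\qquad \ell^b(\sigma-\alpha^m)W^{-m}\subset W^{-m-1}.$$
\end{theorem}

The proof uses four known results.
\begin{itemize}
\item[(L)] A geometrically irreducible lisse Weil $\Qlb$-sheaf on a smooth curve over a finite field of characteristic $\neq\ell$ is pure of weight $0$ after a constant twist (\cite[Th\'eor\`eme VII.6]{lafforgue}, with \cite[1.3.4]{weil2}).
\item[(D)] The $H^1$ of a lisse sheaf of weight $0$ on such a curve is mixed, with integer weights $\geq1$ \cite[3.3.5]{weil2}.
\item[(P)] A finite-dimensional $G_K$-stable space of functions on $\pi$, consisting of matrix coefficients of continuous $\Ql$-representations, is de Rham at the places above $\ell$ \cite[Corollary 8.6]{petrov}.
\item[(B)] If a $\Ql$-representation of $G_K$ is Hodge--Tate at the places above $\ell$, its image is open in the $\Ql$-points of its Zariski closure \cite[Th\'eor\`eme 1]{bogomolov}.
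\end{itemize}

\begin{proof}[Proof of Theorem \ref{weights}]
\emph{Step 1: finiteness.} Let $u_1,\dots,u_e\in R$ lift a $\Zl$-basis of $R/J$, and let $g_i$ be finitely many topological generators of $\Pi$. Subtract from each of the elements $1$ and $g_iu_j$ the linear combination of the $u$'s congruent to it mod $J$. Let $J'\subset J$ be the left ideal generated by these differences. The closed submodule $J'+\sum\Zl u_j$ contains $1$ and is stable under left multiplication by the $g_i$, so it equals $R$. Hence $J=J'$. It follows that each $J^m$ is a finitely generated left ideal, hence closed, and that $R/J^m$ is a finitely generated $\Zl$-module. Put
$$B=(R/J)\otimes\Ql,\qquad \mathfrak m=(J/J^2)\otimes\Ql.$$

\emph{Step 2: weights.} Choose a place of $K$, with residue field $\mathbb{F}_q$, at which $Y$, its boundary and $y$ have good reduction, and with $q$ prime to $\ell$ and to the order of $\Pi$. Let $F\in G_K$ be an arithmetic Frobenius there. An eigenvalue of $F$ has weight $-i$ if it is algebraic with all complex absolute values equal to $q^{i/2}$. By Grothendieck's specialization theorem \cite[XIII]{sga1}, $\Pi$ is an $F$-equivariant quotient of $\piet(Y_{\overline{\mathbb{F}}_q})$.

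Let $V_i$ be the simple $B\otimes\Qlb$-modules. A power of $F$ fixes all their isomorphism classes. So, after a finite extension of $\mathbb{F}_q$, they define Weil sheaves, which we may take to be of weight $0$ by (L). In particular $B\otimes\Qlb=\bigoplus\End(V_i)$ has weight $0$.

The simple bimodules are the $H_{ij}=\Hom(V_j,V_i)$, and there is an equivariant isomorphism
$$\mathfrak m\otimes\Qlb\simeq\bigoplus_{i,j}H_{ij}\otimes\Hom_{B\text{-}B}(\mathfrak m,H_{ij})^\vee.$$
The group $H^1(\Pi,H_{ij})$ consists of continuous derivations $R\to H_{ij}$ modulo inner ones. Restricting derivations to $J$ gives an equivariant map
$$H^1(\Pi,H_{ij})\to\Hom_{B\text{-}B}(\mathfrak m,H_{ij}).$$
It is surjective, because the algebra map $(R/J^2)\otimes\Ql\to B$ has a section by Wedderburn's theorem. Its source embeds in $H^1(Y_{\overline{\mathbb{F}}_q},H_{ij})$. By (D), the weights of $\mathfrak m$ are therefore integers in $[-h,-1]$, for some $h\geq1$.

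\emph{Step 3: the element $\sigma$.} Let $S=(R/J^{h+1})\otimes\Ql$. Each $(J^m/J^{m+1})\otimes\Ql$ with $m\geq1$ is a quotient of $\mathfrak m^{\otimes m}$. Grouping the generalized eigenspaces of $F$ by weight thus gives an algebra grading $S=\bigoplus_{i\geq0}S_i$ over $\Ql$, where $S_i$ has weight $-i$ and $JS=\bigoplus_{i\geq1}S_i$.

The Zariski closure of the image of $G_K$ in $GL(S)$ contains the diagonalizable group generated by the semisimple part of $F$. This group is cut out by the multiplicative relations among the eigenvalues of $F$. Taking absolute values in those relations shows that it contains, for every $\alpha\in\Ql^\times$, the operator acting on each $S_i$ by $\alpha^i$.

The dual of $S$ is a space of matrix coefficients of $\pi$, so (P) and (B) apply to $S$. Hence for $\alpha\neq1$ close enough to $1$, that operator is induced by some $\sigma\in G_K$.

\emph{Step 4: the filtration.} For $1\leq i\leq h+1$, let $J_i\subset R$ be the preimage of $\bigoplus_{j\geq i}S_j$. These are $\sigma$-stable ideals, $J_1=J$, and $(\sigma-\alpha^i)J_i\subset J_{i+1}$ for $i\leq h$. Let $W^{-m}$ be the sum of the products $J_{i_1}\cdots J_{i_p}$ with $1\leq i_j\leq h$ and $\sum i_j\geq m$. This filtration is multiplicative and $\sigma$-stable, and $W^{-hm}\subset J^m$.

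We have $J^{h+1}\subset W^{-h-1}\subset J_{h+1}$. The spaces $S_1,\dots,S_h$ span $\mathfrak m$, so they generate the nilpotent algebra $JS$. Thus $W^{-h-1}$ and $J_{h+1}$ span the same subspace of $S$. By Step 1, $\ell^bJ_{h+1}\subset W^{-h-1}$ for some $b$. It follows that
$$\ell^b(\sigma-\alpha^i)J_i\subset W^{-i-1}\qquad(1\leq i\leq h).$$
Finally, take $t_j\in J_{i_j}$ with $\sum i_j=m$. Write $(\sigma-\alpha^m)(t_1\cdots t_p)$ as a telescoping sum. Each term contains exactly one factor $(\sigma-\alpha^{i_j})t_j$, so $\ell^b$ times the sum lies in $W^{-m-1}$. Products with $\sum i_j>m$ already lie in $W^{-m-1}$.
\end{proof}

\subsection{Invariant traces}

\begin{prop}\label{isolation}
Let $J$ be as in Theorem \ref{weights}. There is a constant $r_J$ with the following property. If $\rho$ is an invariant representation of $\Pi$, of any rank, and $v(\rho(J^d))>d\,r_J$ for some $d\geq1$, then $J$ acts by zero on $\rho\sss$.
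\end{prop}
\begin{proof}
Put $r_J=h(b+v(\alpha-1)+1)$ and $\tau=\tr\rho$. Choose a real number $M$ with $v(\rho(J^d))\geq M>d\,r_J$. Since $\tau\circ\sigma=\tau$, we have
$$\ell^b(1-\alpha^i)\,\tau(W^{-i})\subset\tau(W^{-i-1}).$$
Apply this for $1\leq i<hdm$, using $v(\alpha^i-1)=v(\alpha-1)+v(i)$ and $v(i!)\leq i$. The result is
$$v(\tau(J))\geq v(\tau(J^{dm}))-dm\,r_J\geq m(M-d\,r_J).$$
As $m$ is arbitrary, $\tau(J)=0$, and we conclude by \eqref{radical}.
\end{proof}

\section{Galois flows and approximate direct summands}\label{flows}

\subsection{Interpolating the Galois action}\label{interpolation}
Fix $L$ and $d$. Let $\pi'$ be the intersection of the kernels of all continuous maps $\pi\to GL_d(\OL/\ell^2)$; it is open and characteristic. In this section, $\Pi$ is the quotient of $\pi$ by the kernel of the map from $\pi'$ to its pro-$\ell$ completion.

Call $\eta:\pi\to GL_n(\OL)$ \emph{small} if $\eta|_{\pi'}$ is trivial mod $\ell^2$. Small representations factor through $\Pi$. Any representation which is, mod $\ell^2$, a direct sum of representations of rank at most $d$ is small.

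Let $\mathfrak a$ be the kernel of $R\to(\mathbb{Z}/\ell^2)[\pi/\pi']$, so that $v(\eta(\mathfrak a))\geq2$ for small $\eta$. As a left ideal, $\mathfrak a$ is generated by $\ell^2$ and the elements $g-1$, for $g$ in a finite set of topological generators of $\pi'$. Hence $\mathfrak a^2$ is open. \emph{We enlarge $K$ so that $G_K$ acts trivially on $R/\mathfrak a^2$.} Then $(\sigma-1)\mathfrak a^i\subset\mathfrak a^{i+1}$ for all $\sigma\in G_K$ and $i\geq0$.

Given $\sigma\in G_K$, $t\in R$, and a small representation $\eta$, set
$$\Phi_\eta(z)=\sum_{i\geq0}\binom zi\,\eta\big((\sigma-1)^it\big).$$
The coefficients of the $i$-th term have valuation at least $2i-v(i!)\geq i$. So $\Phi_\eta$ is a matrix of integral power series converging for all $z\in\OC$. It satisfies $\Phi_\eta(j)=\eta(\sigma^jt)$ for integers $j\geq0$, and its formation commutes with direct sums. Since $\max(N,2i)-i\geq N/2$, we have for small $\eta,\eta'$
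\begin{equation}\label{lipschitz}
\eta\equiv\eta'\bmod\ell^N\quad\Longrightarrow\quad v\big(\Phi_\eta(z)-\Phi_{\eta'}(z)\big)\geq N/2\ \text{ for all }z\in\OC.
\end{equation}

\begin{lemma}\label{constant}
If $\rho$ is small and periodic, the characteristic polynomial of $\Phi_\rho(z)$ is independent of $z$. In particular $\rho$ is invariant.
\end{lemma}
\begin{proof}
Choose $e\geq1$ such that $\sigma^e$ fixes $\tr\rho$. The powers of $\Phi_\rho(ej)$ and of $\rho(t)$ have the same traces, for every integer $j\geq0$. So these matrices have the same characteristic polynomial. A nonzero power series converging on $\OC$ has finitely many zeros there, which gives the first claim. Taking $z=1$, with $\sigma$ and $t$ arbitrary, gives the second.
\end{proof}

\subsection{Approximate direct summands}

\begin{theorem}\label{summands}
Let $\eta$ be an $\OL$-representation of $\pi$ of rank at most $d$. Suppose that for every $N$ there are a periodic representation $\rho$, and representations $\eta_2,\dots,\eta_m$ of rank at most $d$, such that
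$$\rho\equiv\eta\oplus\eta_2\oplus\cdots\oplus\eta_m\bmod\ell^N.$$
Then $\eta$ is invariant.
\end{theorem}

Here $m$ may grow arbitrarily fast with $N$, so a congruence of characteristic polynomials is not enough. We use instead a non-Archimedean form of Gershgorin's theorem, in which the size of the matrix plays no role.

\begin{lemma}\label{gershgorin}
Let $\Phi,\Phi_0$ be square matrices over $\OC$, with $\Phi_0$ block diagonal with blocks of size at most $d$. Let $\delta\geq0$ be an integer with $v(\Phi-\Phi_0)>d\delta$. Then for each $a\in\OC$, the disc $a+\ell^\delta\OC$ contains equally many eigenvalues of $\Phi$ and of $\Phi_0$, counted with multiplicity.
\end{lemma}
\begin{proof}
Put $T=a+\ell^\delta u$, $Q(u)=\det(T-\Phi)$, and $Q_0(u)=\det(T-\Phi_0)$. For $u\in\OC$ outside finitely many residue classes, $v(T-\lambda)\leq\delta$ for every eigenvalue $\lambda$ of $\Phi_0$. Cramer's rule, applied to each block, then gives $v((T-\Phi_0)^{-1})\geq-d\delta$. For such $u$,
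$$Q(u)/Q_0(u)=\det\big(1-(T-\Phi_0)^{-1}(\Phi-\Phi_0)\big)$$
is congruent to $1$ modulo the maximal ideal.

A polynomial attains its Gauss norm outside finitely many residue classes. So $Q-Q_0$ has smaller Gauss norm than $Q_0$. After a common rescaling, $Q$ and $Q_0$ therefore have the same nonzero reduction in $\Flb[u]$. The degree of this reduction is the number of roots of either polynomial in $\OC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{summands}]
Fix $\sigma$ and $t$, and let $f(z)=\tr\Phi_\eta(z)$. It suffices to show that $f$ is constant. If not, write $f=f(0)+\gamma f_1$, where $\gamma\neq0$ and $f_1$ has Gauss norm $1$. The reduction of $f_1$ is a nonconstant polynomial, so it takes infinitely many values on $\Flb$. Thus, for an integer $\delta>v(\gamma)$, the function $f$ takes infinitely many values mod $\ell^\delta$ on $\OC$.

Choose $N>2d\delta$, and a corresponding $\rho$, which is small. Apply Lemma \ref{gershgorin} to $\Phi_\rho(z)$ and $\Phi_\eta(z)\oplus\cdots\oplus\Phi_{\eta_m}(z)$, using \eqref{lipschitz}. Every eigenvalue of $\Phi_\eta(z)$ is congruent mod $\ell^\delta$ to an eigenvalue of $\Phi_\rho(z)$. By Lemma \ref{constant}, the latter form a finite set independent of $z$. Hence $f$ takes finitely many values mod $\ell^\delta$, a contradiction.
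\end{proof}

\section{Homotheties and the mod $\ell$ group ring}\label{homotheties}

\subsection{A homothety close to the identity}
Let $A$ be the Jacobian of the completion of $Y$, of dimension $g\geq1$. Enlarge $K$, independently of $\ell$, so that $A$ is semistable and the punctures of $Y$ are rational. In this section, $\Pi$ is the pro-$\ell$ completion of $\pi$. Then
$$R=\Zl\langle\langle x_1,\dots,x_{2g},z_1,\dots,z_p\rangle\rangle,$$
where the $1+x_i$ lift a basis of $T_\ell A$, and the $1+z_i$ generate inertia groups at all punctures but one.

Let $I$ be the augmentation ideal. Give $x_i$ degree $1$ and $z_i$ degree $2$, and let $W^{-m}$ now denote the closed span of the monomials of degree at least $m$. The \emph{length} of a monomial is its number of letters.

Let $\chi$ be the cyclotomic character. Since $\sigma(1+z_i)$ is conjugate to $(1+z_i)^{\chi(\sigma)}$, we have $\sigma z_i\equiv\chi(\sigma)z_i\bmod W^{-3}$. Thus $G_K$ preserves $W^\bullet$, and $\gr_WR$ is equivariantly the tensor algebra on $T_\ell A\oplus\Zl(1)^p$. If $\sigma$ acts on $T_\ell A$ by a scalar $\alpha$, then $\chi(\sigma)=\alpha^2$ by the Weil pairing, and $\sigma$ acts on $\gr_W^{-m}R$ by $\alpha^m$.

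Serre's theorem \cite[Th\'eor\`eme 3]{wint} provides an integer $c\geq1$, independent of $\ell$, such that the image of $G_K$ in $GL(T_\ell A)$ contains the $c$-th power of every scalar in $\Zl^\times$. In particular we may fix $\omega\in G_K$ acting on $T_\ell A$ by a root of unity $\zeta$ of order
$$s=\frac{\ell-1}{\gcd(\ell-1,c)}\geq\frac{\ell-1}{c}.$$
Set $\kappa=\ell-1$ if $Y$ has one puncture, and $\kappa=\ell-3$ otherwise.

\begin{theorem}\label{special}
For all sufficiently large $\ell$, there exists $\sigma\in G_K$ which acts on $T_\ell A$ by the scalar $1+\ell$ and acts trivially on $R/(\ell R+I^{\kappa+1})$.
\end{theorem}

\subsection{Tame inertia}
The proof rests on the following lemma, whose point is that the tensor powers may grow with $\ell$.

\begin{lemma}\label{no-trivial}
For all sufficiently large $\ell$, the $G_K$-module $A[\ell]^{\otimes a}(b)$ has no trivial Jordan--H\"older factor whenever
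$$0\leq a\leq\ell-2,\qquad b\geq-1,\qquad a+b\leq\ell-2,\qquad a+2b\neq0.$$
\end{lemma}
\begin{proof}
Let $V_1=(A[\ell]\otimes\Flb)\sss$, $V_2=\Flb(1)$, and $V=V_1\oplus V_2$. Let $\Gamma\subset GL(V_1)\times GL(V_2)$ be the image of $G_K$. Assume that $\ell>\dim V$, that $\ell$ is unramified in $K$, and that $A$ has good reduction above $\ell$.

\emph{Step 1: an algebraic group.} The image in $\Gamma$ of an inertia group above $\ell$ is the semidirect product of a normal $\ell$-group and a cyclic group $Z$, which is a quotient of tame inertia. Let $\theta$ be a fundamental character of sufficiently divisible level $f$; it has order $\ell^f-1$. By Raynaud \cite[Corollaire 3.4.4]{raynaud}, the characters of $Z$ on $V_1$ have the form
$$\theta^{\,a_0+a_1\ell+\cdots+a_{f-1}\ell^{f-1}},\qquad a_i\in\{0,1\}.$$
The same is true on $V_2$, with all $a_i=1$. Let $\mu_i:\Gm\to GL(V_1)\times GL(V_2)$ act with weight $a_i$ on the eigenspace of this character.

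Let $\mathbf H$ be the algebraic group generated by the images of all the $\mu_i$, for all choices of inertia group, $Z$ and $\theta$. It is connected, is normalized by $\Gamma$, and contains every $Z$.

On $U=V_1^{\otimes a}\otimes V_2^{\otimes b}$, the joint weights of $\mu_0,\dots,\mu_{f-1}$ lie in $[b,a+b]^f$. Observe that an integer vector $(n_i)$ with $|n_i|\leq\ell-2$ and $\sum n_i\ell^i\equiv0\bmod(\ell^f-1)$ is zero. Indeed, the sum has absolute value less than $\ell^f-1$, so it vanishes; now reduce mod $\ell$ repeatedly. Consequently, distinct joint weights on $U$ give distinct characters of $Z$, and only the weight $0$ gives the trivial character.

It follows that every $\Gamma$-stable subspace of $U$ is $\mathbf H$-stable, and that $\mathbf H$ acts trivially on any subquotient on which $\Gamma$ does. The cocharacter $w(t)=(t,t^2)$ acts on $U$ by $t^{a+2b}$. So it suffices to prove that $w(\Gm)\subset\mathbf H$ for large $\ell$.

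\emph{Step 2: a bounded relation among determinants.} By the case $(a,b)=(1,0)$ of Step 1, the irreducible $\Gamma$-summands of $V_1$ are $\mathbf H$-stable. They are semisimple under $\mathbf H$, since their $\mathbf H$-socles are $\Gamma$-stable. Thus $\mathbf H$ and $\mathbf H'=\mathbf H\cdot w(\Gm)$ are connected reductive groups.

Let $U_j$ run over $V_2$ and the $\mathbf H$-isotypic components of $V_1$, and put $\delta_j=\det U_j$. The center of $\mathbf H'$ acts on each $U_j$ by scalars, and acts faithfully on $V$. Hence the $\delta_j$ span $X^*(\mathbf H')\otimes\mathbb{Q}$.

Suppose $w(\Gm)\not\subset\mathbf H$. Then $\mathbf H'/\mathbf H\simeq\Gm$, so there are integers $n_j$ with
$$\sum_j n_j\langle\delta_j,\mu\rangle=0\ \text{ for every $\mu$ as in Step 1},\qquad\sum_j n_j\langle\delta_j,w\rangle\neq0.$$
There are at most $\dim V$ unknowns, and all coefficients are integers between $0$ and $\dim V$. Only finitely many such systems exist, so we may choose the $n_j$ bounded independently of $\ell$. The character $\psi=\prod\delta_j^{n_j}$ is trivial on $\mathbf H$.

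\emph{Step 3: comparison with Frobenius weights.} The image in $\Gamma$ of any inertia group at a finite place is generated by elements of $\ell$-power order and elements of $\mathbf H$. Above $\ell$ this was seen in Step 1, and elsewhere it follows from semistability.

The group $\Gamma$ permutes the $U_j$. Since $\ell>\dim V$, the extension $K'/K$ cut out by this permutation action is unramified at all finite places. Its degree is at most $(\dim V)!$, so there are finitely many possibilities for $K'$. Likewise, $\psi$ defines a character $G_{K'}\to\Flb^\times$ unramified at all finite places. By finiteness of narrow class groups, there is a number field $K''$, independent of $\ell$ and containing $K'$, with $\psi(G_{K''})=1$.

Fix a place of $K''$ at which $A$ has good reduction, with residue field $\mathbb{F}_q$, and assume $\ell\nmid q$. The value of $\psi$ on its Frobenius is the reduction of a monomial $\beta$, with bounded exponents, in $q$ and the Frobenius eigenvalues of $A$. By Weil,
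$$|\beta|=q^{\frac12\sum n_j\langle\delta_j,w\rangle}\neq1.$$
So $\beta-1$ belongs to a fixed finite set of nonzero algebraic numbers, and vanishes modulo a place above $\ell$. This happens for only finitely many $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Let $P\subset G_K$ be the normal subgroup acting on $T_\ell A$ by scalars in $1+\ell\Zl$. Let $\varphi:P\to1+\ell\Zl$ be the resulting character. It is invariant under conjugation by $G_K$, and it is surjective if $\ell\nmid c$.

Put $\bar R=R/(\ell R+I^{\kappa+1})$. For $j\geq1$, let $P_j$ consist of the $\sigma\in P$ with $(\sigma-1)W^{-m}\bar R\subset W^{-m-j}\bar R$ for all $m$. These subgroups are normal in $G_K$, we have $P_1=P$, and $P_j$ acts trivially on $\bar R$ for large $j$. It is enough to show that $\varphi(P_j)=\varphi(P_{j+1})$ for all $j$. Since $G_K$ acts trivially on $\varphi(P_j)/\varphi(P_{j+1})$, this will follow if $P_j/P_{j+1}$ is a $G_K$-module with no trivial Jordan--H\"older factor.

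The map $\sigma\mapsto\gr(\sigma-1)$ embeds $P_j/P_{j+1}$ equivariantly in the space of degree $j$ derivations of $\gr_W\bar R$. This algebra is the tensor algebra on $A[\ell]\oplus\mathbb{F}_\ell(1)^p$, modulo tensors of length greater than $\kappa$. A derivation is determined by its values on the generators, and $A[\ell]^\vee\simeq A[\ell](-1)$. So $P_j/P_{j+1}$ embeds in a direct sum of modules $A[\ell]^{\otimes a}(b)$ with
$$a+2b=j,\qquad 0\leq a\leq\kappa+1,\qquad b\geq-1,\qquad a+b\leq\kappa.$$

If $\kappa=\ell-3$, Lemma \ref{no-trivial} applies to all of these. If $Y$ has one puncture, then $p=0$, so $b=-1$, $a=j+2$, and $j\leq\ell-2$. The lemma applies when $j\leq\ell-4$. When $j$ is $\ell-3$ or $\ell-2$, the element $\omega$ acts by the scalar $\zeta^{-2}$ or $\zeta^{-1}$. This is not $1$, since $s\geq3$ for large $\ell$.
\end{proof}

\section{Applications to arithmetic and geometric representations}

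\subsection{Lifting decompositions}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\dim X>0$. By Lemma \ref{reduction}, it suffices to treat periodic representations of $\pi$. The summands of $\rho\sss$ will automatically factor through $\piet(X_{\bar k})$. Take $\Pi$, $R$ and $K$ as in Section \ref{interpolation}. Let
$$\mathscr R=\coprod_{1\leq e\leq d}\Hom_{\mathrm{cont}}(\pi,GL_e(\OL)).$$
This space is compact, and the invariant representations form a closed subset $\mathscr S$.

We first show that $\mathscr S$ gives rise to only finitely many semisimplifications. Let $\eta\in\mathscr S$, so that $\eta(J_\eta^d)=0$. For $\eta'\in\mathscr S$ close enough to $\eta$, Proposition \ref{isolation} shows that $(\eta')\sss$ is a module over the semisimple algebra $(R/J_\eta)\otimes L$. There are finitely many such modules of dimension at most $d$, and the claim follows by compactness. In particular the rank one elements of $\mathscr S$ form a finite group, so they have finite order.

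Let $J=\bigcap_{\eta\in\mathscr S}J_\eta$. This is the ideal attached to a finite direct sum of elements of $\mathscr S$, so Proposition \ref{isolation} applies to it. Choose $t\in R$ whose image generates the center of $B=(R/J)\otimes\Ql$. Then $t$ acts on the simple $B\otimes\Qlb$-modules $V_i$ by pairwise distinct integral scalars $\lambda_i$. Choose an integer $\delta\geq0$ such that the $\lambda_i$ are distinct mod $\ell^\delta$. Increasing $M$, assume that
$$M>d\cdot\max(r_J,\delta,2).$$

Let $\mathscr T_N\subset\mathscr R$ be the set of $\eta$ for which a congruence mod $\ell^N$ as in Theorem \ref{summands} exists. Membership depends only on $\eta\bmod\ell^N$, so the $\mathscr T_N$ form a decreasing sequence of compact sets. By that theorem, their intersection lies in $\mathscr S$. Hence there is an $N\geq M$ such that every element of $\mathscr T_N$ is congruent mod $\ell^M$ to an element of $\mathscr S$. We show that this $N$ works.

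Let $\rho$ be periodic, and choose a basis in which $\rho\equiv\bigoplus\bar\rho_j\bmod\ell^N$. Then $\rho$ is small, hence invariant by Lemma \ref{constant}. As $\pi$ is free, each $\bar\rho_j$ lifts to $\OL$, and the lifts lie in $\mathscr T_N$. So there are $\eta_j\in\mathscr S$ with $\eta_j\equiv\bar\rho_j\bmod\ell^M$. Put $\eta=\bigoplus\eta_j$.

Since $\eta(J^d)=0$, we have $v(\rho(J^d))\geq M>d\,r_J$. By Proposition \ref{isolation}, $\rho\sss$ is a $B$-module, as is $\eta\sss$. By Lemma \ref{gershgorin}, each $\lambda_i$ has the same multiplicity as an eigenvalue of $\rho(t)$ and of $\eta(t)$. Therefore each $V_i$ occurs equally often in $\rho\sss$ and $\eta\sss$. Thus $\rho\sss\simeq\bigoplus\eta_j\sss$, and we take $\rho_j=\eta_j\sss$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geometric}]
Fix a model of $X$ over a finitely generated field. By spreading out and specializing, every geometric representation is arithmetic for this model \cite[\S4.1]{litt1}. It is semisimple over $\Ql$ by Deligne \cite[\S4.2]{hodge2}. So the first assertion follows from Theorem \ref{main}. For $d=1$, the theorem shows that the monodromy group is finite. An Abelian scheme in characteristic zero with finite monodromy is isotrivial, by the theorem of the fixed part \cite[\S4.1]{hodge2}.
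\end{proof}

\subsection{Explicit bounds}

\begin{proof}[Proof of Theorem \ref{optimal}]
Again we work with a periodic representation $\rho$ of $\pi$, taking $Y$ with one puncture if $X$ is proper. Use the notation of Section \ref{homotheties}. Let $\ell$ be large, let $\sigma$ be as in Theorem \ref{special}, and put
$$E=\frac{\sigma-1}{\ell},\qquad e_m=\frac{(1+\ell)^m-1}{\ell}.$$
Then $E$ acts on $\gr_W^{-m}R\otimes L$ by $e_m$. Moreover $v(e_m)=v(m)$ and $e_m\equiv m\bmod\ell$.

For $f=\sum a_uu\in R\otimes L$, written as a series in the monomials $u$, define
$$v_r(f)=\inf_u\big(v(a_u)+r\cdot\operatorname{length}(u)\big).$$
We have $v_r(ff')\geq v_r(f)+v_r(f')$. The Galois action preserves the $I$-adic filtration, hence preserves $v_r$. By Theorem \ref{special}, $(\sigma-1)I\subset\ell I+I^{\kappa+1}$. Telescoping gives
\begin{equation}\label{shift}
(\sigma-1)I^m\subset\ell I^m+I^{m+\kappa}.
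\end{equation}
Therefore $v_r(Ef)\geq v_r(f)$ whenever $r\geq1/\kappa$.

Suppose $\rho$ is trivial mod $\ell^r$, with $r>1/\kappa$. It factors through $\Pi$, and $v(\rho(f))\geq v_r(f)$. Let $\mathscr V$ be the $\Qlb$-span of the Galois translates of $\tr\rho$. The group $G_K$ acts on $\mathscr V$ through a finite quotient, and each $\tau\in\mathscr V$ satisfies
\begin{equation}\label{bounded}
v(\tau(f))\geq v_r(f)-O(1),
\end{equation}
with a constant independent of $f$.

If $\tau\neq0$ and $\tau\circ\sigma=\xi\tau$, then $\tau(E^mf)=((\xi-1)/\ell)^m\tau(f)$ is bounded as $m\to\infty$. So the root of unity $\xi$ is congruent to $1$ mod $\ell$, and hence equals $1$. Thus $\sigma$ acts trivially on $\mathscr V$; equivalently, $\tau\circ E=0$ for all $\tau\in\mathscr V$.

\emph{Proof of (1).} Let $\tau\in\mathscr V$ be an eigenvector of $\omega$, with eigenvalue $\xi$. For $m\geq1$ define
$$D_m=\begin{cases}\omega-\zeta^m&\text{if $\xi-\zeta^m$ is a unit,}\\ E-e_m&\text{otherwise.}\end{cases}$$
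The second case occurs for $m$ in at most one class mod $s$. Each $D_m$ maps $W^{-m}\otimes L$ into $W^{-m-1}\otimes L$ and does not decrease $v_{1/\kappa}$.

For $f\in I$, the element $f_m=D_{2m}\cdots D_1f$ thus involves only monomials of length greater than $m$, and $v_{1/\kappa}(f_m)\geq0$. By \eqref{bounded},
$$v(\tau(f_m))\geq(r-1/\kappa)m-O(1).$$
On the other hand, $\tau\circ D_i$ is a unit multiple of $\tau$ in the first case above, and is $-e_i\tau$ in the second. So $\tau(f_m)=\gamma_m\tau(f)$, where $v(\gamma_m)$ is at most the sum of $v(i)$ over the $1\leq i\leq2m$ in one class mod $s$. Since $s$ is prime to $\ell$,
$$v(\gamma_m)\leq\sum_{1\leq j\leq\log_\ell(2m)}\Big(\frac{2m}{s\ell^j}+1\Big)\leq\frac{2m}{s(\ell-1)}+\log_\ell(2m).$$
Letting $m\to\infty$, we find that $\tau(I)=0$ as soon as
\begin{equation}\label{explicit}
r>\frac1{\ell-3}+\frac{2c}{(\ell-1)^2}.
\end{equation}
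The eigenvectors of $\omega$ span $\mathscr V$. So $\tr\rho$ vanishes on $I$, and $\rho$ is unipotent by \eqref{radical}. The exponent $r=1/(\ell-C)$ satisfies \eqref{explicit} when $\ell>C\geq2c+3$. We take $C$ also larger than the finitely many primes excluded above.

\emph{Proof of (2).} Now $\kappa=\ell-1$ and $W^{-m}=I^m$. Replacing $\rho$ by the associated graded of a saturated Jordan--H\"older filtration, assume $\rho\otimes L$ is semisimple. Let $B=\rho(R\otimes L)$. The kernel of $R\otimes L\to B$ is the radical of the trace form of $\rho$. Since $\sigma$ fixes $\tr\rho$, the operator $E$ descends to $B$.

The powers of $E$ on $B$ are bounded, so its characteristic polynomial lies in $\OL[T]$. That polynomial is monic of degree at most $n^2<\ell$. Hence its value at $e_j$ is a unit for some $1\leq j\leq\ell$. By Cayley--Hamilton, there is a $Q\in\OL[T]$ with $Q(E)(E-e_j)=1$ on $B$.

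Let $u$ be a monomial of length $j$. Since $(\sigma-(1+\ell)^j)u\in I^{j+1}$, the inclusion \eqref{shift} gives
$$(E-e_j)u\in I^{j+1}+\ell^{-1}I^{j+\kappa}.$$
Put $u^*=Q(E)(E-e_j)u$ and $\epsilon=\min(r,\kappa r-1)>0$. Then
$$\rho(u^*)=\rho(u),\qquad v_{r'}(u^*)\geq jr'+\epsilon\ \text{ for every }r'\geq r.$$

Suppose that $v(\rho(f))\geq v_{r'}(f)-O(1)$ for all $f$, as is true for $r'=r$. Cut a monomial of length $m$ into $\lfloor m/j\rfloor$ blocks of length $j$ and a remainder, and replace each block $u$ by $u^*$. This shows that its image under $\rho$ has valuation at least $(r'+\epsilon/j)m-O(1)$. So the supposition also holds for $r'+\epsilon/j$, and by induction it holds for arbitrarily large $r'$. Applying it to the powers of any $t\in I$, we see that all eigenvalues of $\rho(t)$ vanish. Hence $\rho$ is unipotent.
\end{proof}

\begin{remark}
Theorem \ref{optimal} has a consequence for $\Zl$-coefficients, parallel to Minkowski's bound for finite groups: an arithmetic representation into $GL_n(\Zl)$ with pro-$\ell$ image is unipotent if $n\leq\ell-C$. Indeed, in a suitable basis it is upper unitriangular mod $\ell$. Rescaling the basis vectors by successive powers of $\ell^{1/n}$ makes it trivial mod $\ell^{1/n}$. If $b_1(X)>0$, the action of $\mathbb{Z}/\ell$ on $\Zl[\zeta_\ell]$ shows that $n=\ell-1$ cannot be allowed.
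\end{remark}

\subsection{Sharpness of results and examples}\label{sharp}
Let $\ell$ be odd. In the first two examples $X=\mathbb{P}^1\setminus\{0,1,\infty\}$. We use Katz's theorem \cite[Chapter 8]{katz} that an irreducible rigid local system on $X$ with quasi-unipotent local monodromy comes from geometry, and so is arithmetic.

\begin{example}
At the exponent $1/(\ell-1)$, even finiteness of the image of $\rho\sss$ fails. Send the loops around $0$ and $1$ to
$$\begin{pmatrix}1&1-\zeta_\ell\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\zeta_\ell^{-1}-1&1\end{pmatrix}.$$
Their product has trace $\zeta_\ell+\zeta_\ell^{-1}$, so it has order $\ell$. The representation is irreducible of rank two, hence rigid. It has infinite image and is trivial mod $\ell^{1/(\ell-1)}$.
\end{example}

\begin{example}
When $d=1$, the hypothesis of Theorem \ref{main} says that $\rho$ is diagonal mod $\ell^N$. It is not enough for $\rho$ to be Abelian mod $\ell^N$. The polynomials
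$$(T-1)^{(\ell-1)\ell^{N-1}}\qquad\text{and}\qquad(1+T+\cdots+T^{\ell-1})^{\ell^{N-1}}$$
are coprime and congruent mod $\ell^N$. Their companion matrices generate the monodromy group of a hypergeometric local system, which is absolutely irreducible and rigid \cite[\S3]{bh}. This arithmetic representation has infinite image, and its image mod $\ell^N$ is cyclic.
\end{example}

\begin{example}
The constant in Theorem \ref{main} must grow at least logarithmically with $d$. Let $X=\Gm$ and $m=\ell^{2N}$, and let the fundamental group permute the standard basis $\varepsilon_i$ of $\Zl^m$ cyclically. Let $\Lambda_0$ be the lattice of vectors with sum zero, and put
$$u=\ell^N\Big(\varepsilon_1-\frac1m\sum_i\varepsilon_i\Big),\qquad\Lambda=\Lambda_0+\Zl u.$$
The vector $u$ is invariant mod $\ell^N\Lambda$, and generates the quotient $\Lambda/\Lambda_0\simeq\mathbb{Z}/\ell^N$. So $\Lambda/\ell^N$ splits into summands of ranks $1$ and $m-2$. The representation $\Lambda$ has finite image, so it is arithmetic. But $\Lambda\otimes\Ql$ has no constituent of dimension one.
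\end{example}

Two natural statements remain open.

\begin{question}
If $b_1(X)>0$, is $r(X,\ell)=1/(\ell-1)$ for all large $\ell$?
\end{question}

Theorem \ref{optimal} proves this up to an error $O(\ell^{-2})$. The corresponding statement for proper $X$ and ranks below $\sqrt\ell$ holds exactly. The obstacle in unbounded rank is the divisibility of $e_m$ by $\ell$ when $\ell\mid m$.

\begin{question}
Does Theorem \ref{main} hold for tame representations in positive characteristic?
\end{question}

The arguments of Section \ref{flows} do not use the characteristic, but Theorem \ref{weights} does. The substitute for homotheties found in \cite{kl} requires Frobenius to act semisimply, and this is not known in general for the groups $H^1(Y_{\overline{\mathbb{F}}_q},H_{ij})$.

\end{document}
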